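# Exact density response and sound velocity of two-dimensional Fermi superfluids with strong Rashba spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the density response of a two-dimensional Fermi gas with short-range attraction and strong Rashba spin-orbit coupling from the many-body Schrödinger equation. The errors are controlled uniformly in the volume. The result covers the crossover from BCS pairing to the Bose-Einstein condensate of rashbons, at every Zeeman field that preserves the ring of band minima. The response converges to an explicit function that couples amplitude, phase and density fluctuations. This function has an undamped Anderson-Bogoliubov pole, whose velocity we obtain in closed form. The usual theory of Gaussian pair fluctuations fails at leading order in this limit. On the rashbon side it overestimates the rashbon-rashbon coupling by a factor of 3 and the sound velocity by a factor of $\sqrt3$. The superfluid density is $n(1-h^2/\lambda^4)/2$ throughout the crossover.

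*Keywords:* Fermi superfluidity; Anderson-Bogoliubov mode; Rashba spin-orbit coupling

## 1. Introduction

An attractive Fermi gas is expected to evolve smoothly from a Bardeen-Cooper-Schrieffer (BCS) superfluid into a Bose-Einstein condensate of pairs as the attraction grows [1]. Its lowest density excitation is the Anderson-Bogoliubov phonon [2]. The velocity of this mode is normally computed by expanding around a mean field. In the crossover region there is usually no small parameter to justify that expansion.

A Rashba coupling $\lambda$ provides a second route through the crossover. It moves the band minimum onto a ring and strengthens the two-body bound state, which is then called a rashbon [3]. He and Huang [4] and Vyasanakere and Shenoy [5] studied the collective modes by keeping the Gaussian fluctuations of the pairing field. For the two-dimensional gas, Ref. [4] gives the sound velocity, the superfluid density (see also [6]), and the rashbon-rashbon coupling $g\simeq6\pi/\ln(\lambda a_{\rm 2D})$ at large $\lambda$. Here $a_{\rm 2D}$ is the scattering length.

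Later studies added further fluctuations and induced interactions [7], and obtained ground-state energies by quantum Monte Carlo methods [8]. The collective spectrum has been computed in the Bethe-Salpeter and random phase approximations [9], without error estimates. Rigorous results concern other settings. BCS theory gives the exact energy of the reduced Hamiltonian, in which only pairs of zero momentum interact [10,11]. The time-dependent Hartree-Fock-Bogoliubov equation has been derived for a long-range interaction in a semiclassical mean-field scaling [12]. To our knowledge, the phonon of a Rashba gas has not been derived from its many-body Hamiltonian.

In this paper we give such a derivation for large $\ln(\lambda a_{\rm 2D})$, keeping every scattering process of the local attraction. We prove that Anderson's generalized random phase approximation, including the density channel, becomes exact. At zero Zeeman field the sound velocity is

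$$c_s^2=c_{\rm G}^2-\frac{\pi n}{2\ln(\lambda a_{\rm 2D})},$$

where $n$ is the density and $c_{\rm G}$ is the Gaussian value of Ref. [4]. In the crossover the two terms have the same order. The proof builds on the known fact that a thin ring allows only Cooper and forward scattering [13]. We turn this into an operator estimate, and then use energy conservation to control the dynamics at all times.

Section 2 contains the derivation of the ground-state energy and the density response. We evaluate them without a Zeeman field in Sec. 3 and with one in Sec. 4. Section 5 collects the results and their limitations. The operator estimates are proved in the appendices.

## 2. General formalism

We set $\hbar=m=1$ and place the gas in a periodic square of side $L$. With $\Phi=\psi_\downarrow\psi_\uparrow$, the Hamiltonian on Fock space is

$$H=\sum_{k\le\Lambda}\psi^\dagger_{\bf k}\Big(\frac{k^2}{2}+\lambda\boldsymbol\sigma_\perp\!\cdot{\bf k}-h\sigma_z-\mu\Big)\psi_{\bf k}-U\!\int\!\Phi^\dagger\Phi-\mathcal J\!\int(\Phi+\Phi^\dagger).\tag{1}$$

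The cutoff $\Lambda\ge2\lambda$ is the inverse range of the interaction. As usual, $U^{-1}=(4\pi)^{-1}\ln(1+\Lambda^2/\epsilon_{\rm B})$ with $\epsilon_{\rm B}=4e^{-2\gamma}/a_{\rm 2D}^2$, where $\gamma$ is Euler's constant. The source $\mathcal J$ selects the phase of the condensate and is removed at the end.

### 2.1. The ring limit

Let $0\le h<\lambda^2$ and $\eta_k=\sqrt{\lambda^2k^2+h^2}$. Measured from the band minimum, the two bands have energies $(\eta_k\mp\lambda^2)^2/(2\lambda^2)$. We define

$$s=\sqrt{1-h^2/\lambda^4},\qquad p_0=U\lambda s/4,\qquad \varepsilon=s^2p_0^2 .\tag{2}$$

The minimum lies on the ring $k=\lambda s$. The *ring limit* is

$$U\to0,\qquad U\ln(\Lambda/\lambda)\to0,\qquad p_0L\to\infty,\qquad s\ \text{fixed}.\tag{3}$$

It implies $U\simeq2\pi/\ln(\lambda a_{\rm 2D})$. The ratio $\Lambda/\lambda$ may diverge, and the thermodynamic limit may be taken first.

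Unless stated otherwise, momenta are now measured in units of $p_0$, and energies in units of $\varepsilon$ from the band minimum. The ring then has radius $K=4/U$, and the coupling in (1) becomes $U/s^2$. We label momenta by $p=k-K$ and the polar angle $\theta$. The lower band is comparable to $p^2$ everywhere and equals $\frac12p^2[1+O(p/K)]$ near the ring. The upper band is comparable to $(k+K)^2$. With $\alpha$ running over the modes of both bands, whose energies are $\epsilon_\alpha$, we put

$$\mathcal T=\sum_\alpha(1+\epsilon_\alpha)c_\alpha^\dagger c_\alpha,\qquad \mathcal V=KL^2 .$$

The particle number and the energy are of order $\mathcal V$.

The proof uses three auxiliary cutoffs $M'\ll M\ll R$. The shells $S$ and $S'$ consist of the lower-band modes with $|p|\le M$ and $|p|\le M'$, respectively. The symbol $\delta$ denotes any quantity that vanishes, uniformly in the state and in time, when we take the limit (3), then $R\to\infty$, then $M\to\infty$, then $M'\to\infty$. Constants $C$ do not depend on $U,\Lambda,L$ or these cutoffs. For piecewise smooth $F=O(p^{-2})$,

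$$\frac{U}{4L^2}\sum_{{\bf k}\in S}F=\langle\!\langle F\rangle\!\rangle+\delta,\qquad \langle\!\langle F\rangle\!\rangle=\int_{-\infty}^\infty\frac{dp}{2\pi}\int_0^{2\pi}\frac{d\theta}{2\pi}\,F .\tag{4}$$

### 2.2. Reference state

The lower-band spinor is $(\cos\frac\vartheta2,\ \zeta_{\bf k}\sin\frac\vartheta2)$, where $\zeta_{\bf k}=-e^{i\theta}$ and $\sin\vartheta=s$ on the ring. We introduce

$$c({\bf r})=\frac1L\sum_Se^{i{\bf k\cdot r}}c_{\bf k},\qquad d({\bf r})=\frac1L\sum_Se^{i{\bf k\cdot r}}d_{\bf k},\qquad d_{\bf k}=\zeta_{\bf k}c_{\bf k}.$$

Near the ring $\Phi\simeq\frac s2dc$. The relevant bilinears are

$$\vec X=(c^\dagger d^\dagger+dc,\ \ idc-ic^\dagger d^\dagger,\ \ c^\dagger c+d^\dagger d),\qquad \vec Y=(c^\dagger d+d^\dagger c,\ \ id^\dagger c-ic^\dagger d,\ \ c^\dagger c-d^\dagger d).$$

The components of $\vec X$ describe amplitude, phase and density, and $\vec Y$ describes spin. We write $B_{\bf P}=\int e^{-i{\bf P\cdot r}}B({\bf r})$ for Fourier components. With the Nambu spinor $\Psi_{\bf k}=(c_{\bf k},d^\dagger_{-\bf k})^{\rm T}$ we have $\vec X_{\bf P}=\sum_{\bf k}\Psi^\dagger_{\bf k}\vec\tau\,\Psi_{\bf k+P}$, up to a constant at ${\bf P}=0$.

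Choose $\Delta>0$ and a real $\bar\mu$, and let

$$\xi=\tfrac12p^2-\bar\mu,\qquad E=\sqrt{\xi^2+\Delta^2},\qquad \cos\beta=\xi/E,\qquad \sin\beta=\Delta/E .$$

We parametrize the chemical potential and the source by

$$1-j=\int\frac{dp}{2\pi E},\qquad \nu=\frac12\int dp\Big(1-\frac\xi E\Big),\qquad \mu=\bar\mu-\frac\nu\pi,\qquad \mathcal J=\frac{j\Delta}s,\tag{5}$$

and require $j\ge0$. The gas without a source has $j=0$. The first equation then fixes a unique $\Delta$ for each $\bar\mu>-\frac12$, because the integral decreases with $\Delta$. The endpoint $\bar\mu=-\frac12$ identifies $\varepsilon$ with the rashbon binding energy. These equations have the form of the one-dimensional BCS equations with a Hartree shift [14].

Projecting $\Psi_{\bf k}$ on the eigenvectors of $\xi\tau_3-\Delta\tau_1$ gives

$$a_{\bf k}=\cos\tfrac\beta2\,c_{\bf k}-\sin\tfrac\beta2\,d^\dagger_{-\bf k},\qquad b_{\bf k}=\sin\tfrac\beta2\,c_{\bf k}+\cos\tfrac\beta2\,d^\dagger_{-\bf k}=\zeta^*_{-\bf k}a^\dagger_{-\bf k}.$$

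The $a_{\bf k}$ are canonical fermions, since $\zeta_{-\bf k}=-\zeta_{\bf k}$. The reference state $\langle\cdot\rangle_{\rm B}$ is the vacuum of

$$H_{\rm qp}=H_S+\sum_{\alpha\notin S}(\epsilon_\alpha-\mu)c^\dagger_\alpha c_\alpha,\qquad H_S=\sum_SE_{\bf k}a^\dagger_{\bf k}a_{\bf k}.$$

It satisfies $\langle\mathcal T\rangle_{\rm B}\le C\mathcal V$, $\langle\vec Y\rangle_{\rm B}=0$, and

$$\frac{U}{4L^2}\langle\vec X_{\bf 0}\rangle_{\rm B}=\big((1-j)\Delta,\ 0,\ \nu/\pi\big)+\delta .\tag{6}$$

A tilde will denote subtraction of the reference value. For any state we put $e=\langle H_{\rm qp}\rangle/\mathcal V$.

### 2.3. Reduction of the interaction

Appendix A shows that $\Phi$ can be replaced by $\frac s2dc$ in (1), and the lower band by $p^2/2$ on $S$. The error is bounded by $\delta(\mathcal T+\mathcal V)$. Appendix B shows that

$$\frac U4\int c^\dagger d^\dagger dc=\frac{U}{16L^2}\sum_{P\le R}\big(\vec X_{-\bf P}\cdot\vec X_{\bf P}-\vec Y_{-\bf P}\cdot\vec Y_{\bf P}\big),\tag{7}$$

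up to an operator of norm $\delta\mathcal V$. Expanding $\vec X_{\bf 0}$ around (6), we obtain

$$H=\Omega_0+H_{\rm qp}-\frac{U}{16L^2}\sum_{P\le R}\big(\tilde{\vec X}_{-\bf P}\cdot\tilde{\vec X}_{\bf P}-\vec Y_{-\bf P}\cdot\vec Y_{\bf P}\big)+\mathcal W,\qquad \pm\mathcal W\le\delta(\mathcal T+\mathcal V),\tag{8}$$

where

$$\Omega_0=\frac{\mathcal V}{2\pi}\Big[\frac12\int dp\,(\xi-E)+\frac\pi2(1-j)^2\Delta^2+\frac{\nu^2}{2\pi}\Big].$$

Two more estimates are proved in Appendix A. The first is

$$H\ge\tfrac12\mathcal T-C\mathcal V.\tag{9}$$

The vacuum has zero energy, so every ground state has $\langle\mathcal T\rangle\le C\mathcal V$.

The second concerns *shell fields*, by which we mean operators $L^{-1}\sum_Se^{i{\bf k\cdot r}}(u_{\bf k}c_{\bf k}+v_{\bf k}c^\dagger_{-\bf k})$ with $|u_{\bf k}|,|v_{\bf k}|\le C$. If $B$ is a product of two shell fields, then in every state

$$\frac{U}{L^2}\sum_{P\le2R}\langle\tilde B^\dagger_{\bf P}\tilde B_{\bf P}\rangle\le\mathcal V(Ce+\delta).\tag{10}$$

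In particular, $|\langle\tilde B_{\bf P}\rangle|\le\mathcal V(C\sqrt e+\delta)$ for each such ${\bf P}$.

### 2.4. Ground state

The density channel in (8) is attractive. We must therefore exclude density waves and collapse, as well as nonuniform pairing.

Take any state, and let $\Gamma_{{\bf k}\sigma,{\bf k}'\sigma'}=\langle\Psi^\dagger_{{\bf k}'\sigma'}\Psi_{{\bf k}\sigma}\rangle$. The anticommutation relations give $0\le\Gamma\le1$. The reference value $\Gamma_{\rm B}$ is the projector on the negative eigenvectors of $\xi\tau_3-\Delta\tau_1$. For $Q=\Gamma-\Gamma_{\rm B}$, the inequality $\Gamma^2\le\Gamma$ becomes $Q^2\le Q^{++}-Q^{--}$, where the superscripts denote the two diagonal blocks (cf. [15]). Hence

$$\langle H_S\rangle=\tfrac12{\rm Tr}\,E(Q^{++}-Q^{--})\ge\tfrac14\sum_{\bf k,P}(E_{\bf k}+E_{\bf k+P})\,\|Q_{\bf k+P,k}\|_2^2 .\tag{11}$$

Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm of a $2\times2$ block.

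We have $\langle\tilde{\vec X}_{\bf P}\rangle=\sum_{\bf k}{\rm tr}\,\vec\tau\,Q_{\bf k+P,k}$, and any $2\times2$ matrix $o$ obeys $|{\rm tr}\,\vec\tau o|^2\le2\|o\|_2^2$. Also $\sum_{\bf k}2/(E_{\bf k}+E_{\bf k+P})\le\sum_S1/E$. The Schwarz inequality gives

$$\frac U{16L^2}\sum_{\bf P}\big|\langle\tilde{\vec X}_{\bf P}\rangle\big|^2\le\Big(\frac U{4L^2}\sum_S\frac1E\Big)\langle H_S\rangle\le(1-j)\langle H_S\rangle .\tag{12}$$

The last step holds sufficiently close to the limit (3), because the sum omits the positive tail $|p|>M$ of the integral in (5). Thus the gap equation controls all three channels at every momentum.

Appendix C shows that restoring the quantum fluctuations of $\vec X$ in (12) costs only $\delta\mathcal V$. The spin term in (8) is positive, so

$$H\ge\Omega_0+jH_{\rm qp}-\delta(\mathcal T+\mathcal V).\tag{13}$$

Conversely, (8) and (10) give $\langle H\rangle_{\rm B}\le\Omega_0+\delta\mathcal V$. The exact ground-state energy is therefore $\Omega_0+o(\mathcal V)$ for all $j\ge0$. For $j>0$, every ground state also has $e\le\delta$.

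### 2.5. Density response

Let $j>0$, and start from an exact ground state of $H$. At $t=0$ we switch on the probe $\epsilon\mathcal A$, where

$$\mathcal A=\int\cos({\bf q\cdot r})\,\psi^\dagger\psi,\qquad 0<\epsilon\le\tfrac14 .$$

The allowed momentum ${\bf q}$ tends to a fixed nonzero vector in the limit (3). For ${\rm Im}\,\omega>0$ we define

$$\chi_\epsilon(q,\omega)=-\frac{2i\omega}{\epsilon L^2}\int_0^\infty dt\,e^{i\omega t}\langle\mathcal A\rangle_t ,\tag{14}$$

where the state evolves under $H+\epsilon\mathcal A$. This is the response measured in Bragg spectroscopy with resolution ${\rm Im}\,\omega$. Below, $C$ may depend on $q$ and $\omega$, but it stays bounded as $\epsilon\to0$ and $j\to0$.

*Bound on the excitation.* Since $\pm\mathcal A\le\mathcal T$, energy conservation and (9) give $\langle\mathcal T\rangle_t\le C\mathcal V$ at all times. By Appendix A,

$$\mathcal A=\tfrac14(X^3_{\bf q}+X^3_{-\bf q})+\mathcal W',\qquad\pm\mathcal W'\le\delta\mathcal T.$$

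Energy conservation, (10) and (13) now yield $je(t)\le C\epsilon\sqrt{e(t)}+\delta$. Consequently

$$e(t)\le C\epsilon^2/j^2+\delta\qquad\text{for all }t\ge0 .\tag{15}$$

*Test operators.* Let a prime on $\beta$ or $E$ denote evaluation at ${\bf k+q}$, and put $W=E+E'$. The matrix elements of $\vec\tau$ between the positive and negative eigenvectors are

$$\vec m=\Big(\cos\frac{\beta+\beta'}2,\ -i\cos\frac{\beta-\beta'}2,\ \sin\frac{\beta+\beta'}2\Big).$$

We define

$$\vec O=\sum_{{\bf k},\,{\bf k+q}\in S'}\Big[\frac{\vec m^*}{\omega-W}\,b^\dagger_{\bf k}a_{\bf k+q}+\frac{\vec m}{\omega+W}\,a^\dagger_{\bf k}b_{\bf k+q}\Big]$$

and the $3\times3$ matrix

$$\Pi(q,\omega)=\Big\langle\!\!\Big\langle\frac{\vec m^*\vec m^{\rm T}}{W-\omega}+\frac{\vec m\,\vec m^\dagger}{W+\omega}\Big\rangle\!\!\Big\rangle .\tag{16}$$

In (16) the primed quantities are evaluated at $p+q\cos\theta$, the limit of $|{\bf k+q}|-K$. We now compute $i\partial_t\langle\vec O\rangle=\langle[\vec O,H+\epsilon\mathcal A]\rangle$ term by term, using (8).

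*The remainders.* We use Bernstein's inequality [16]. It states that a finite sum of exponentials $e^{i\kappa\tau}$ with real $|\kappa|\le\kappa_0$ has a derivative bounded by $\kappa_0$ times its supremum on the real line.

Let $O$ be the Hermitian part of a component of $\vec O$ or $i\vec O$. It is quadratic, and its one-particle matrix has norm at most $C$. Since $\mathcal W$ has degree four in the fermions, $\langle e^{i\tau O}\mathcal We^{-i\tau O}\rangle$ is such a sum with $\kappa_0\le C$. The operator $O$ acts only on $S'$, so

$$e^{i\tau O}\mathcal Te^{-i\tau O}\le\mathcal T+CM'^3\mathcal V\qquad\text{for all real }\tau.$$

The bound on $\mathcal W$ in (8) vanishes at fixed $M'$. Therefore $|\langle[\vec O,\mathcal W]\rangle|\le\delta\mathcal V$, and the same holds for $\mathcal W'$.

*The quasiparticle term.* The operator $\omega\vec O-[\vec O,H_{\rm qp}]$ is the part of $\vec X_{\bf q}$ that creates or annihilates two quasiparticles in $S'$. The number-conserving part of $\vec X_{\bf q}$ has expectation at most $C\mathcal Ve$. By (11) and the Schwarz inequality, the omitted pair terms contribute at most

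$$C\Big(\sum_{|p|>M'-q}\frac1E\Big)^{1/2}\langle H_S\rangle^{1/2}=\delta\mathcal V.$$

The same inequality gives $|\langle\vec O\rangle|\le C\mathcal V\sqrt e$.

*The interaction and the probe.* We have

$$\Big[\vec O,\sum_{\bf P}\tilde X^r_{-\bf P}\tilde X^r_{\bf P}\Big]=\sum_{\bf P}\big\{[\vec O,X^r_{\bf P}],\tilde X^r_{-\bf P}\big\},$$

and likewise for $\vec Y$. The commutator of $\vec O$ with a shell field is $e^{-i{\bf q\cdot r}}$ times a shell field. Thus $[\vec O,X^r_{\bf P}]$ is a sum of bilinears $B_{\bf P+q}$ covered by (10). Replacing it by its reference value changes the equation of motion by at most $\mathcal V(Ce+\delta)$. In the probe term the same replacement costs $\epsilon\mathcal V(C\sqrt e+\delta)$.

The reference values vanish unless ${\bf P}=-{\bf q}$. They follow from

$$\langle[b^\dagger_{\bf k}a_{\bf k+q},\,a^\dagger_{\bf k'+q}b_{\bf k'}]\rangle_{\rm B}=\delta_{\bf k',k}+\zeta_{\bf k}\zeta^*_{\bf k+q}\,\delta_{\bf k',-k-q}$$

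and its adjoint relation. Here $\zeta_{\bf k}\zeta^*_{\bf k+q}=1+O(U)$, and $\vec m$ is invariant under ${\bf k}\to-{\bf k}-{\bf q}$. With (4) we find

$$\langle[O^r,X^{r'}_{-\bf q}]\rangle_{\rm B}=-\frac{8L^2}U\,(\Pi_{rr'}+\delta).$$

The spin channel decouples. Up to coefficients of order $U$, each component of $\vec Y_{-\bf q}$ has the form $\sum y(\theta)c^\dagger_{\bf k+q}c_{\bf k}$ with $y(\theta+\pi)=-y(\theta)$. The accompanying radial integrals are invariant under $\theta\to\theta+\pi$, as the substitution $p\to-p$ shows. Hence $\langle[O^r,Y^{r'}_{-\bf q}]\rangle_{\rm B}=\delta\mathcal V$.

*Result.* Collecting the terms and using (15), we have at all times

$$(\omega-i\partial_t)\langle\vec O\rangle=(1-\Pi)\langle\vec X_{\bf q}\rangle+\frac{2\epsilon L^2}U\,\Pi\,\vec e_3+\mathcal V\,\big[O(\epsilon^2/j^2)+\delta\big],$$

where $\vec e_3=(0,0,1)$. We multiply by $e^{i\omega t}$ and integrate over $t>0$. The left side gives $i\langle\vec O\rangle_{t=0}=\delta\mathcal V$. Appendix D shows that $1-\Pi$ is invertible, also at $j=0$. The same equation holds for $-{\bf q}$. This proves our main result.

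**Theorem.** *Fix $s\in(0,1]$, $q>0$, ${\rm Im}\,\omega>0$, $0<\epsilon\le\frac14$, and parameters (5) with $j>0$. For any choice of ground states, in the ring limit (3),*

$$\limsup\frac U2\,\big|\chi_\epsilon(q,\omega)-\chi(q,\omega)\big|\le\frac{C\epsilon}{j^2},\qquad \chi=\frac2U\Big(1-\big[(1-\Pi)^{-1}\big]_{33}\Big).\tag{17}$$

*The function $U\chi$ is continuous up to $j=0$.*

We next let $\epsilon\to0$ and then $j\to0$, the usual order for the response of a state with broken symmetry. The density response becomes $\chi$ evaluated at $j=0$.

## 3. Results for zero Zeeman field

We set $j=0$ from here on. In this section $s=1$. All results can be expressed through

$$I=\int dp\,\frac{\Delta^2}{E^3},\qquad J=\int dp\,\frac{\Delta\xi}{E^3}.$$

Integration by parts in (5) gives $2\nu=\int p^2\Delta^2/E^3$ and $2\pi=\int p^2\xi/E^3$. Substituting $p^2=2(\xi+\bar\mu)$, we obtain

$$(I+iJ)(\Delta+i\bar\mu)=\pi\Delta+i\nu .\tag{18}$$

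### 3.1. Equation of state and rashbon interaction

Differentiating (5) gives $d\Delta/d\bar\mu=J/I$ and $d\nu/d\bar\mu=(I^2+J^2)/(2I)$. Therefore

$$\frac{d\mu}{d\nu}=\frac{2I}{I^2+J^2}-\frac1\pi=2\,\frac{\pi\Delta^2+\bar\mu\nu}{\pi^2\Delta^2+\nu^2}-\frac1\pi .\tag{19}$$

This is positive, because $|I+iJ|<\int\Delta/E^2\le\sqrt{2\pi I}$.

One also finds $d\Omega_0/d\mu=-\mathcal V\nu/(2\pi)$. The exact energy is concave in $\mu$, so its derivative converges together with it. The density is thus $n\simeq K\nu/(2\pi)$. In physical units $\nu=8\pi n/(U\lambda^2)$. The crossover runs from the rashbon condensate at $\nu\ll1$ to the BCS regime at $\nu\gg1$.

For $\nu\to0$ we have $\bar\mu\to-\frac12$ and $\nu\simeq\pi\Delta^2/2$. The first term of (19), the Pauli repulsion between pairs, tends to $3/(2\pi)$. The second term, the attraction between fermions in different pairs, cancels two thirds of it. The rashbon chemical potential is then $2\mu+1\simeq\nu/\pi$. Writing it as $gn/2$, we find

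$$g=U\simeq\frac{2\pi}{\ln(\lambda a_{\rm 2D})} .\tag{20}$$

Keeping only the first term of (19) gives $3U$, the value in Ref. [4].

### 3.2. Collective modes

The expansion of $\chi$ at small $q$ and $\omega$ is carried out in Appendix D. It gives

$$\chi(q,\omega)=\frac n2\,\frac{q^2+O_4}{\omega^2-c^2q^2+O_4},\qquad c^2=\frac\nu2\frac{d\mu}{d\nu},\tag{21}$$

where $O_4$ denotes terms of fourth order in $(q,\omega)$. For small $q$ there is an isolated real pole at $\omega=cq+O(q^3)$, below the pair-breaking threshold. This is the Anderson-Bogoliubov mode. Its velocity in physical units is

$$c_s^2=\frac{\pi Un}{2}\left[\frac{\pi\Delta^2+\bar\mu\nu}{\pi^2\Delta^2+\nu^2}-\frac1{2\pi}\right].\tag{22}$$

The first term is the ring limit of the Gaussian velocity $c_{\rm G}^2$ of Ref. [4]. It is also what one obtains by deleting the density row and column of $\Pi$. Thus $c_s^2=c_{\rm G}^2-Un/4$, and

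$$\frac{c_s^2}{c_{\rm G}^2}=\begin{cases}1/3, & \nu\to0,\\[2pt] \frac12-8\,[\Gamma(\frac34)/\Gamma(\frac14)]^4\approx0.40, & \bar\mu=0,\\[2pt] 1, & \nu\to\infty .\end{cases}$$

The middle value follows from $I=\pi$ and $J=2\pi B(\frac34,\frac34)/B(\frac14,\frac14)$ at $\bar\mu=0$, where $B$ is the beta function. The Gaussian velocity is recovered only in the BCS limit.

### 3.3. Superfluid density

We define $n_s$ as the weight of the phonon in the $f$-sum rule [17], that is, through $\chi\simeq n_sq^2/(\omega^2-c_s^2q^2)$. Equation (21) gives $n_s=n/2$ for every $\nu$. This confirms the superfluid density of Ref. [4] in the ring limit, including its rashbon value $2n/M_{\rm B}$ with effective mass $M_{\rm B}=4$. The error in the Gaussian sound velocity comes entirely from the compressibility.

## 4. Results for finite Zeeman field

The dimensionless equations (5), (16) and (17) do not contain $h$. For $h<\lambda^2$ the field enters only through the units (2). Restoring them gives

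$$\nu=\frac{8\pi n}{U\lambda^2s^2},\qquad g=Us^2,\qquad n_s=\frac n2\Big(1-\frac{h^2}{\lambda^4}\Big),\tag{23}$$

$$c_s^2=\frac{\pi Uns^4}{2}\left[\frac{\pi\Delta^2+\bar\mu\nu}{\pi^2\Delta^2+\nu^2}-\frac1{2\pi}\right].\tag{24}$$

At fixed density the field increases $\nu$ and moves the gas toward the BCS side. At the two ends of the crossover,

$$c_s\simeq s^2\sqrt{Un/8}\quad(\nu\ll1),\qquad c_s\simeq\frac{\pi ns}{\sqrt2\,\lambda}\quad(\nu\gg1).$$

Reference [4] found numerically that the Zeeman field suppresses $n_s$ and $c_s$ in the topologically trivial phase. Equations (23) and (24) give the exact field dependence in the ring limit.

## 5. Summary

We have derived the ground-state energy and the density response of the two-dimensional Rashba gas in the ring limit from its many-body Hamiltonian.

(A) The response is given by (17) throughout the crossover, and it contains an undamped phonon with velocity (22). Density fluctuations contribute at leading order. They reduce the rashbon coupling from $6\pi/\ln(\lambda a_{\rm 2D})$ to $2\pi/\ln(\lambda a_{\rm 2D})$, and the sound velocity of the rashbon condensate by a factor of $\sqrt3$.

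(B) A Zeeman field $h<\lambda^2$ only rescales these results. It reduces the superfluid density to $n(1-h^2/\lambda^4)/2$.

The order of limits matters for what has been proved. The ring limit comes first, followed by $\epsilon\to0$ and $j\to0$, so we make no claim about the phonon lifetime at fixed $U$. The limit $\nu\to0$ is taken last. It excludes the exponentially small densities at which the logarithm of the dilute two-dimensional Bose gas [18] matters. Condition (3) does not cover $\Lambda\to\infty$ at fixed $\lambda a_{\rm 2D}$. The topological phase and the three-dimensional gas are not treated.

## Appendix A. Estimating the bilinear fields

Let $f({\bf r})$ and $g({\bf r})$ be annihilation fields of the form $L^{-1}\sum_\alpha f_\alpha e^{i{\bf k}_\alpha\cdot{\bf r}}c_\alpha$ with bounded coefficients. Split them, and $\mathcal T$, into pieces labelled by $l$, with $4^l\le1+\epsilon_\alpha<4^{l+1}$. There are at most $C\ln\Lambda$ pieces, and $U\ln\Lambda\to0$ in the present units.

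The norm of an annihilation field equals the norm of its coefficient function. Counting modes and using Parseval's identity, we get for any normalized vector $\varphi$

$$\|f_{\le l}({\bf r})\|^2\le C(K2^l+4^l),\qquad\int\|f_l\varphi\|^2\le C4^{-l}\langle\mathcal T_l\rangle .$$

Now write $fg=\sum_l(f_{\le l}\,g_l-g_{<l}\,f_l)$. The triangle and Schwarz inequalities give

$$\int\|fg\,\varphi\|^2\le C\langle\mathcal T\rangle\sum_l(K2^{-l}+1)\le CK\langle\mathcal T\rangle .\tag{A.1}$$

If $f$ or $g$ has no component in $S$, only $2^l\ge M/C$ contributes, and

$$\int\|fg\,\varphi\|^2\le CK\,(M^{-1}+U\ln\Lambda)\,\langle\mathcal T\rangle .\tag{A.2}$$

**Truncation.** On $S$ the spinor differs from its value on the ring by $O(M/K)$. Therefore $\int\|(\Phi-\frac s2dc)\varphi\|^2\le\delta K\langle\mathcal T\rangle$. Together with (A.1) and the Schwarz inequality, this bounds the errors in the interaction and the source by $\delta(\mathcal T+\mathcal V)$. The band energy on $S$ differs from $p^2/2$ by $O(M^3/K)$. Equation (A.1) also gives $\pm X^r_{\bf 0}\le C(\mathcal T+\mathcal V)$, which controls the effect of the error in (6).

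In the probe, the terms with a mode outside $S$ are bounded by $C\mathcal T/M$. Inside $S$, the coefficients of $(\psi^\dagger\psi)_{\bf q}$ and $\frac12X^3_{\bf q}$ differ by $O(M/K)$. This gives the bound on $\mathcal W'$.

**Proof of (9).** Apply (A.2) with a fixed large $M_0$ in place of $M$. The part of $\Phi({\bf r})$ inside this shell has norm at most $CM_0K$. Hence

$$\frac{2U}{s^2}\int\Phi^\dagger\Phi\le\tfrac14\mathcal T+C\mathcal V.$$

The source is bounded by $(U/s^2)\int\Phi^\dagger\Phi+C\mathcal V$. The one-body term is at least $\frac34\mathcal T-C\mathcal V$. Adding these bounds gives (9).

**Proof of (10).** The argument for (A.1) also applies to fields made of the $a_{\bf k}$, with $H_S$ in place of $\mathcal T$, since $E\ge(1+p^2)/C$. In terms of such fields, $\tilde B$ is a sum of terms $fg$, $f^\dagger g^\dagger$ and $f^\dagger g$.

For $fg$, Parseval's identity and (A.1) give (10). For $f^\dagger g^\dagger$ we interchange $B^\dagger_{\bf P}$ and $B_{\bf P}$. Their commutator has norm at most $C|S|$, with $|S|\le CM\mathcal V$. This costs $CUR^2|S|=\delta\mathcal V$.

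For $f^\dagger g$ we bound the sharp cutoff by a constant times $e^{-P^2/R^2}$. The corresponding periodic kernel $w_R({\bf r})$ is positive and has unit integral. Normal ordering then produces a one-body term of norm at most $CR^2|S|$, and a term bounded by

$$\iint w_R({\bf r-r'})\,\|f({\bf r})g({\bf r}')\varphi\|^2\le CK\langle H_S\rangle .$$

Here (A.1) was used at fixed ${\bf r-r'}$. Multiplication by $U$ completes the proof.

## Appendix B. Decomposing the interaction

Let $\phi_1,\dots,\phi_4$ stand for $c^\dagger,d^\dagger,d,c$. Then

$$\int\phi_1\phi_2\phi_3\phi_4=L^{-2}\sum_{{\bf k}_1+\dots+{\bf k}_4=0}\phi_{1,{\bf k}_1}\phi_{2,{\bf k}_2}\phi_{3,{\bf k}_3}\phi_{4,{\bf k}_4}.$$

We insert $1=\Theta_{12}+\Theta_{13}+\Theta_{14}+w$, where $\Theta_{1r}$ is the indicator of $|{\bf k}_1+{\bf k}_r|\le R$.

**The three channels.** In the term with $\Theta_{1r}$ we move $\phi_r$ next to $\phi_1$. Each resulting contraction joins fields of different pairs. The factor $\Theta_{1r}$ then restricts the contracted momentum to $CR^2L^2$ values, so the correction has norm at most $CR^2|S|$. The same bound holds when two whole pairs are interchanged. After multiplication by $U$ these corrections are $\delta\mathcal V$. The three terms are the parts with $P\le R$ of

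$$(c^\dagger d^\dagger)(dc)-(c^\dagger d)(d^\dagger c)+(c^\dagger c)(d^\dagger d).$$

Up to interchanges of pairs, this equals $\frac14(\vec X^2-\vec Y^2)$. We thus obtain the right side of (7).

**The remainder.** Any contraction sets one of the three indicators equal to 1, so that $w$ is minus the sum of the other two. Contractions in the $w$ term are therefore also bounded by $CR^2|S|$. We may replace the product of fields by its totally antisymmetric part. Call the resulting operator $F$.

To bound $F$ we use anticommutators of cubic operators, a device employed for instance in Refs. [19]. Expand $F$ in the $2|S|$ Majorana operators $\gamma_i$, with $\gamma_i^2=1$. Let $\partial_i$ be the left derivative, which removes $\gamma_i$ from a monomial. Since $F=\frac14\sum_i\gamma_i\partial_iF$,

$$\|F\|^2\le|S|\,\Big\|\sum_i\{\partial_iF,(\partial_iF)^\dagger\}\Big\| .$$

Any homogeneous cubic operator $G=\sum_{\mathbf i} G_{\mathbf i}\gamma_{\mathbf i}$, summed over monomials, satisfies

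$$\{G,G^\dagger\}=\sum_{i}\{\partial_iG,(\partial_iG)^\dagger\}-4\sum_{\mathbf i}|G_{\mathbf i}|^2 .$$

To verify this, take two cubic monomials. If they share zero or two factors, they contribute to neither side. If they share one factor, they contribute equally to both. If they coincide, the two sides give $2$ and $6-4$.

It remains to bound $\sum_{i,i'}\{\partial_{i'}\partial_iF,(\partial_{i'}\partial_iF)^\dagger\}$. Each $\phi_{r,\bf k}$ contains at most four Majorana operators, and each Majorana operator occurs for at most two values of ${\bf k}$. The sum is therefore at most $C\sum_{{\bf k}_1,{\bf k}_2}\{Z,Z^\dagger\}$, plus the same expression for the other pairs of legs, where

$$Z=L^{-2}\sum_{{\bf k}_3+{\bf k}_4=-{\bf k}_1-{\bf k}_2}w\,[\phi_{3,{\bf k}_3},\phi_{4,{\bf k}_4}] .$$

All pairs of legs are treated alike, because $w$ is symmetric under momentum conservation. We split $w=(1-\Theta_{12})-\Theta_{13}-\Theta_{14}$.

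For the first piece we need the number of pairs in $S$ with a given total momentum $P>R$. At fixed $k_1$, the condition $|{\bf P-k}_1|=K+O(M)$ confines the cosine of the angle between ${\bf k}_1$ and ${\bf P}$ to an interval of length $CM/P$. The allowed angles have measure at most $C\sqrt{M/R}$. Thickening the shell by one lattice spacing converts area into a count, so there are at most $CL^2MK\sqrt{M/R}$ pairs. We sum over ${\bf P}$ by Parseval's identity and use $\|\phi_r({\bf r})\|^2\le CMK$. This piece contributes at most $CL^2(MK)^3\sqrt{M/R}$.

For the second piece, fix ${\bf k}_1$. The factor $\Theta_{13}$ replaces $\phi_3({\bf r})$ by a field of squared norm at most $CR^2$. Summing over ${\bf k}_2$ by Parseval's identity gives $CR^2MK$. The sum over ${\bf k}_1$ then gives $CL^2R^2(MK)^2$. The third piece is identical. Altogether,

$$U\|F\|\le C\mathcal VM^2\Big(\sqrt{\frac MR}+\frac{R^2}{MK}\Big)^{1/2}=\delta\mathcal V,$$

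which proves (7).

## Appendix C. Estimating the quantum fluctuations

The following is a variant of the approximating-Hamiltonian method [10,11] that allows an extensive number of collective modes. Taking Hermitian and anti-Hermitian parts, we write

$$\frac U{16L^2}\sum_{P\le R}\tilde{\vec X}_{-\bf P}\cdot\tilde{\vec X}_{\bf P}=\sum_i\Xi_i^2 .$$

There are at most $CR^2L^2$ Hermitian quadratic operators $\Xi_i$. Each has a one-particle matrix of norm at most $C\sqrt U/L$. On the Fock space of the shell, let

$$G=(1-j)H_S-\sum_i\Xi_i^2,\qquad \mathcal F(t)=\min_{\varphi,\,x}\Big\langle G+t\sum_i(\Xi_i-x_i)^2\Big\rangle_\varphi,\qquad 0\le t\le1 .$$

The optimal $x_i$ equals $\langle\Xi_i\rangle$. Thus $\mathcal F(0)$ is the lowest eigenvalue of $G$, while (12) says that $\mathcal F(1)\ge0$. The function $\mathcal F$ is concave and Lipschitz. Almost everywhere $\mathcal F'=\sum_iv_i$, where $v_i$ is the variance of $\Xi_i$ in a minimizer $\varphi$.

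This minimizer is a ground state of $G_t=G+t\sum_i(\Xi_i-x_i)^2$. For one index $i$, make the variation

$$\varphi\to\varphi+y\,(\Xi_i-x_i)\varphi,\qquad x_i\to x_i+2yv_i .$$

Minimality at order $y^2$ gives an uncertainty relation of the type in Ref. [20],

$$4tv_i^2\le\tfrac12\langle[\Xi_i,[G_t,\Xi_i]]\rangle .$$

We have $\|H_S\|\le CM^3\mathcal V$. Parseval's identity gives $\sum x_i^2\le\|\sum\Xi_i^2\|\le CM^2\mathcal V$. So $G_t$ has degree four and norm at most $CM^3\mathcal V$.

Applying Bernstein's inequality twice, as in Sec. 2.5, bounds the double commutator by $C(U/L^2)M^3\mathcal V\le CM^3$. Therefore $v_i\le CM^{3/2}t^{-1/2}$. Integration over $t$ yields

$$G\ge\mathcal F(0)\ge-CR^2L^2M^{3/2}=-\delta\mathcal V,$$

as required for (13).

## Appendix D. Evaluating the response function

**Invertibility.** The matrix ${\rm Re}\,\vec m^*\vec m^{\rm T}$ is the direct sum of a projector in the $(1,3)$ plane and a number in $[0,1]$. For $q\neq0$ it follows that

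$$\Pi(q,0)\le\langle\!\langle2/W\rangle\!\rangle<\langle\!\langle1/E\rangle\!\rangle\le1 .$$

Suppose that $\Pi(q,\omega)\vec u=\vec u$ for a unit vector $\vec u$ and ${\rm Im}\,\omega>0$. Put $f_-=|\vec m\cdot\vec u|^2$ and $f_+=|\vec m^*\cdot\vec u|^2$. Then $1=\sum_\pm\langle\!\langle f_\pm/(W\pm\omega)\rangle\!\rangle$. Multiplying by $\omega$ and taking the imaginary part gives $1=\sum_\pm\langle\!\langle Wf_\pm/|W\pm\omega|^2\rangle\!\rangle$. The Schwarz inequality applied to the first identity now gives $1\le\vec u^\dagger\Pi(q,0)\vec u$, a contradiction. Since $\Pi$ is continuous in $(\bar\mu,\Delta)$, so is $(1-\Pi)^{-1}$, up to and including $j=0$.

**Small $q$ and $\omega$.** Set $j=0$ and $\mathbf M=1-\Pi$. Because $\Delta>0$, this matrix is analytic near the origin. It is even in $q$. The elements coupling the phase to the $(1,3)$ block are odd in $\omega$, and all others are even. We use the identity

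$$\frac1{2E}+\frac1{2E'}-\frac{1+\cos(\beta-\beta')}{W}=\frac{(\xi-\xi')^2}{2EE'W}$$

together with $\int p^2\Delta^2/E^3=2\nu$. To leading order in each element,

$$\mathbf M_{22}=\frac{\nu q^2-I\omega^2}{8\pi\Delta^2},\qquad (\mathbf M_{12},\mathbf M_{32})=-(\mathbf M_{21},\mathbf M_{23})=\frac{i\omega}{4\pi\Delta}(J,I),$$

$$\begin{pmatrix}\mathbf M_{11}&\mathbf M_{13}\\ \mathbf M_{31}&\mathbf M_{33}\end{pmatrix}=\frac1{2\pi}\begin{pmatrix}I&-J\\-J&2\pi-I\end{pmatrix}.$$

Let $\sigma=I^2+J^2$ and $D=2\pi I-\sigma$. The inequality below (19) shows that $D>0$. Eliminating the $(1,3)$ block leaves the Schur complement

$$\frac{\sigma}{4\Delta^2D}\,(c^2q^2-\omega^2)+O_4,\qquad c^2=\frac{\nu D}{2\pi\sigma}=\frac\nu2\frac{d\mu}{d\nu}.$$

This is a real analytic function of $q^2$ and $\omega^2$. By the implicit function theorem it has a real zero at $\omega^2=c^2q^2+O(q^4)$. Finally, to leading order,

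$$(\mathbf M^{-1})_{33}-1=\frac\sigma D\Big(1+\frac{\omega^2}{c^2q^2-\omega^2}\Big)=\frac\nu{2\pi}\,\frac{q^2}{c^2q^2-\omega^2}.$$

Inserting this into (17), with $n=2\nu/(\pi U)$, gives (21).
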